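\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\par\smallskip\noindent\emph{Proof.}\ }

\begin{document}
\title{Maximum Revenue of Two-Valued Multi-item Auctions\\ with Non-identical Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n$ additive buyers and $k$ items with IID two-point values, the maximum revenue is known under both Bayesian (BIC) and dominant-strategy (DIC) implementation. We remove the assumption that the buyers are identical. Under BIC we give an exact formula for all $n$ and $k$, where each buyer has his own two values and his own exchangeable distribution over the items. The formula can be evaluated in polynomial time. Under DIC the same problem is \#P-hard, even with independent values. If the buyers share their two values but not their probabilities, we give an explicit DIC formula and determine, apart from ties, exactly when it is valid. It is valid for all parameters if and only if $k\le3$, and for every $k$ it covers a family strictly containing the IID one. For shared values and all $n$, $k$ and probabilities, we also determine which of the BIC, DIC and selling-separately revenues coincide.
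\end{abstract}

\section{Introduction}

A seller has $k$ items and faces $n$ buyers with private additive valuations. For $k=1$, Myerson [8] found the maximum revenue for arbitrary independent buyers, and showed that it is the same under dominant-strategy (DIC) and Bayesian (BIC) incentive compatibility. For $k=2$, Yao [10] obtained both maximum revenues when all $2n$ values are IID with support of size two. He deduced that they agree only when it is optimal to sell the items separately.

The restriction to two items has since been lifted, by Mertzanidis and Terzoglou [6] for BIC and by Liu, Liu and Wang [5] for DIC. Both extensions keep the buyers identical, an assumption that Myerson's theory does not need. This leaves two questions.

\hd{Question Q1.} Are there exact formulas for all $n$ and $k$ when each buyer has his own two-point distribution?

\hd{Question Q2.} For non-identical buyers, when do the BIC, DIC and selling-separately revenues coincide?

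\medskip
The answer to Q1 depends on the implementation. For BIC it is yes, with no restriction on the parameters, and a buyer's values may even be correlated in any exchangeable way. For DIC there is no efficiently computable formula unless all of \#P is computable in polynomial time.

We therefore study DIC for buyers who share a support $\{a,b\}$ but have different probabilities. We prove an explicit upper bound and characterize, apart from ties, when it is attained. It is always attained for $k\le3$, and this is false for every $k\ge4$. The method also solves a family with any number of non-identical items. We do not determine the DIC revenue in the cases where the bound is not attained. Nevertheless, we answer Q2 for all instances with a shared support.

\hd{Related Work}

Armstrong [1] studied Bayesian auctions of two objects with binary values. The closest results to ours are those of [5] and [6].

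Mertzanidis and Terzoglou [6] solve three BIC families, all with one support $\{a,b\}$ and independent values: IID buyers and items, non-identical buyers with two items, and identical buyers with two non-identical items. Our BIC theorem contains the first two. For identical buyers with independent values, our virtual values are theirs. The ironing we use for correlated values is Myerson's [8].

Liu, Liu and Wang [5] solve the IID two-point case under DIC; the case of one buyer is in [3]. The exclusive count used below, its virtual value, and our DIC mechanism in the IID case are due to [5]. That paper also proves \#P-hardness for IID values with large supports, and thereby separates DIC from BIC in complexity. Hardness for one buyer with non-identical two-point items is in [4]. Our hardness result uses only two-point supports and identically distributed items.

Our upper bounds are instances of the duality method of Cai, Devanur and Weinberg [2], though we prove them directly. Zuo [11] treats the equality of BIC and DIC revenue for IID values, and Mikami [7] studies the optimality of separate selling. Okada and Mikami [9] give a DIC solution for two buyers and two uniformly distributed items.

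\section{Preliminaries}

Buyer $i$ values each item at $a_i$ or $b_i$, where $0\le a_i<b_i$. Put $d_i=b_i-a_i$. We identify his \emph{type} $t_i$ with the set of items in $[k]=\{1,\dots,k\}$ that he values at $b_i$. The \emph{profile} $t=(t_i,t_{-i})$ is drawn from a distribution $\F$ under which the buyers are independent.

At profile $t$, a mechanism $M$ gives item $j$ to buyer $i$ with probability $q_i^j(t)$, where $\sum_iq_i^j(t)\le1$. His \emph{utility} $u_i(t)$ is the expected value of what he receives minus his payment. The mechanism is \emph{IR} if all $u_i(t)\ge0$. It is \emph{DIC} if, for all $i$, $t_{-i}$ and types $S,T$,
\begin{equation}\label{ic}
u_i(T,t_{-i})\ \ge\ u_i(S,t_{-i})+d_i\sum_{j\in T\setminus S}q_i^j(S,t_{-i})-d_i\sum_{j\in S\setminus T}q_i^j(S,t_{-i}).
\end{equation}
The right side is what type $T$ obtains by reporting $S$. Let $\bar u_i$ and $\bar q_i^j$ be the expectations over $t_{-i}$. The mechanism is \emph{BIR} if $\bar u_i\ge0$, and \emph{BIC} if \eqref{ic} holds for $\bar u_i,\bar q_i^j$.

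Write $M(\F)$ for the expected revenue. Its maxima over IR-DIC and over BIR-BIC mechanisms are $REV_D$ and $REV_B$. Both are values of finite linear programs and so are attained. Let $SREV$ be the revenue from running Myerson's auction for each item. Then $SREV\le REV_D\le REV_B$. We write $[x]_+=\max\{x,0\}$.

\section{Main Results}

We consider three nested families of distributions.

\hd{Definition 1.} An instance is \emph{exchangeable} if each $|t_i|$ has an arbitrary distribution $f_i(0),\dots,f_i(k)>0$, and $t_i$ is uniform among the sets of its size. It is \emph{independent} if the $k$ values of each buyer $i$ are IID, equal to $a_i$ with probability $p_i\in(0,1)$. In that case put $\rho_i=(1-p_i)/p_i$. A \emph{common-support} instance is an independent instance with $(a_i,b_i,d_i)=(a,b,d)$ for all $i$. We then number the buyers so that $\rho_1\le\dots\le\rho_n$.

\subsection{The Main Theorem}

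\hd{Definition 2.} For an exchangeable instance and $0\le r<k$, let
\[
w_i(r)=(k-r)f_i(r),\qquad G_i(r)=\sum_{l>r}f_i(l).
\]
Take the least concave majorant of the points $\big(\sum_{l<r}w_i(l),\sum_{l<r}G_i(l)\big)$, $0\le r\le k$. Let $c_i(r)$ be its slope between the abscissas of points $r$ and $r+1$. Define the \emph{virtual values} and the quantity $r_B$ by
\[
\phi_i^j(S)=\begin{cases}b_i&\text{if }j\in S,\\ a_i-d_i\,c_i(|S|)&\text{if }j\notin S,\end{cases}
\qquad\qquad
r_B=k\cdot E\Big[\max_i\phi_i^1(t_i)\Big]_+ .
\]

\hd{Definition 3.} With a common support, an item is \emph{cheap} at $t$ if all buyers value it at $a$. Let $Z(t)$ be the set of cheap items and $m=|Z(t)|$. The \emph{exclusive count} $s_i$ is the number of items that buyer $i$ alone values at $b$. For $m\ge1$ and $s\ge0$ put
\begin{equation}\label{g}
g_i(m,s)=\rho_i\int_0^1x^s\big(1+\rho_i(1-x)\big)^{m-1}dx
=\sum_{r=1}^m\binom{m-1}{r-1}\frac{s!\,(r-1)!}{(s+r)!}\,\rho_i^{\,r}.
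\end{equation}
Let $B=b\,E(k-m)$, the revenue from selling each item at price $b$. Define
\[
r_D=B+E\Big(m\big[a-d\min_ig_i(m,s_i)\big]_+\Big),
\]
where profiles with $m=0$ contribute nothing to the expectation.

\hd{Fact 1.} $g_i(m,s)$ is strictly increasing in $\rho_i$ and in $m$, and strictly decreasing in $s$. Also
\[
g_i(1,s)=\frac{\rho_i}{s+1},\qquad g_i(m,0)=\frac{(1+\rho_i)^m-1}{m}.
\]
For an independent instance, $c_i(r)=g_i(k-r,r)$.

\medskip
The first assertions follow from the integral in \eqref{g}. For binomial $f_i$, the sum in \eqref{g} gives $G_i(r)/w_i(r)=g_i(k-r,r)$. This decreases in $r$, so the points of Definition 2 already lie on a concave curve.

\hd{Definition 4.} A \emph{rule} $W$ selects at most one buyer at each profile that has a cheap item. Given $i$ and $t_{-i}$, let $C$ be the set of items that all the other buyers value at $a$, and put
\[
\delta(S,T)=|T\cap C|-|S\cap C|-|S\setminus(T\cup C)|.
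\]
The rule is \emph{monotone} if, whenever $i$ is selected at $(S,t_{-i})$, $\delta(S,T)\ge0$ and $C\not\subseteq T$, he is also selected at $(T,t_{-i})$.

The \emph{greedy rule} takes the buyer with the least $g_i(m,s_i)$, breaking ties by least index, and selects him if $a>d\,g_i(m,s_i)$. An instance is \emph{tie-free} if the numbers $a/d$, $g_1(m,s_1),\dots,g_n(m,s_n)$ are distinct at every profile with $m\ge1$.

\hd{Main Theorem.}
\begin{itemize}
\item[(a)] For every exchangeable instance, $REV_B=r_B$. This value is computable in polynomial time.
\item[(b)] For every common-support instance, $REV_D\le r_D$. Equality holds if $k\le3$. It also holds for every $k$ if no ratio $\rho_i/\rho_1$ satisfies $e^{1/k}<\rho_i/\rho_1<k$.
\item[(c)] A tie-free common-support instance has $REV_D=r_D$ if and only if its greedy rule is monotone. For all $n\ge2$ and $k\ge4$ there are instances with $REV_D<r_D$.
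\item[(d)] Computing $REV_D$ for independent instances is \#P-hard.
\end{itemize}
In (a) and (d), $n$ and $k$ are in unary and the other parameters are rationals in binary.

\hd{Corollary 1.} Take a common-support instance with $n,k\ge2$. Put $A=ka/d$ and $\Lambda=p_1^{-k}-1$. Then
\begin{align*}
REV_B=REV_D=SREV&\quad\text{if } A\le\rho_1\ \text{ or }\ \Lambda\le\min\{A,\rho_2\};\\
REV_B>REV_D=SREV&\quad\text{if } \Lambda\le A\ \text{ and }\ k\rho_1\le\rho_2<\Lambda;\\
REV_B>REV_D>SREV&\quad\text{otherwise.}
\end{align*}

The proof is in Section 6. For identical buyers the middle case is empty, and for $k=2$ the condition $A\le\rho_1$ is Yao's condition $b\ge\frac{1+p}{1-p}a$.

\hd{Example 1.} Let $n=k=2$, $a=2$, $b=3$, $p_1=\frac12$ and $p_2=\frac13$. Then $B=5$, and an item is cheap with probability $\frac16$. Given that it is cheap, buyer 1 has virtual value $\frac12$ or $\frac32$ with equal probabilities, and buyer 2 has $-2$ or $1$ with probabilities $\frac13,\frac23$. Hence $REV_B=5+2\cdot\frac16\cdot\frac76=\frac{97}{18}$, whereas $REV_D=SREV=\frac{96}{18}$. Selling separately is optimal under DIC but not under BIC.

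\subsection{Application to Non-identical Items}

Keep the support $\{a,b\}$ and the independence of all values, but let buyer $i$ value item $j$ at $a$ with probability $p_i^j\in(0,1)$. Put $\rho_i^j=(1-p_i^j)/p_i^j$, and for $j\in Z\subseteq[k]$ let
\[
g_i^j(Z,s)=\rho_i^j\int_0^1x^s\prod_{l\in Z\setminus\{j\}}\big(1+\rho_i^l(1-x)\big)\,dx .
\]
Here the superscripts are item indices. Definition 3 extends to
\begin{equation}\label{rd}
r_D=B+E\sum_{j\in Z(t)}\big[a-d\min_ig_i^j(Z(t),s_i)\big]_+ .
\end{equation}

\hd{Corollary 2.} Suppose that $p_i^j=p_1^j$ for all $i,j$. Suppose also that, for $j\in Z$ and $|Z|+s\le k$, whether $a>d\,g_1^j(Z,s)$ depends only on $|Z|$ and $s$. Then $REV_D=r_D$. In particular, this holds for all $n$, $k$ and item probabilities once $a/d>\max_jg_1^j([k],0)$.

\medskip
The proof is at the end of Section 4.2.

\subsection{Optimal Mechanisms}

\hd{Definition 5.} A rule is \emph{admissible} if it is monotone and has the following property.
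\begin{itemize}
\item[(U)] At a profile with no cheap item, at most one buyer can become selected by lowering one of his own values to $a$.
\end{itemize}

\hd{Mechanism $M_W$} (for an admissible rule $W$). Set
\begin{equation}\label{u}
u_i(T,t_{-i})=d\cdot\max\Big(\{0\}\cup\{\delta(S,T):\ i\text{ is selected at }(S,t_{-i})\}\Big).
\end{equation}
Call $i$ \emph{served} at $t$ if he is selected or $u_i(t)>0$. A served buyer receives $t_i\cup C$, that is, all items he values at $b$ and all cheap items. Each remaining non-cheap item goes to the first buyer who values it at $b$. Every buyer pays the reported value of his items minus $u_i(t)$.

\hd{Mechanism $M_B$.} Item $j$ goes to the first buyer with the largest $\phi_i^j(t_i)$, provided this is positive. By exchangeability, the probability $\bar q_i^j(S)$ for $j\notin S$ depends only on $|S|$. Call it $x_i(|S|)$, and put
\[
U_i(r)=d_i\sum_{l<r}x_i(l).
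\]
Let $V_i(S)$ be the expected value of the items that buyer $i$ receives with type $S$. On reporting $S$, he pays the fraction $1-U_i(|S|)/V_i(S)$ of the reported value of the items he actually receives. If $V_i(S)=0$, he pays nothing.

\medskip
Both mechanisms are deterministic.

\section{DIC Maximum Revenue}

Parts (b)--(d) of the Main Theorem follow from the four theorems below.

\hd{Theorem 1.} In the setting of Section 3.2, every IR-DIC mechanism has $M(\F)\le r_D$.

\hd{Theorem 2.} If the greedy rule $W$ of a common-support instance is monotone, then $M_W$ is IR-DIC and has revenue $r_D$. The greedy rule is monotone under either hypothesis of part (b).

\hd{Theorem 3.} If a tie-free common-support instance has $REV_D=r_D$, then its greedy rule is monotone. For all $n\ge2$ and $k\ge4$, some tie-free instance has a greedy rule that is not monotone.

\hd{Theorem 4.} Computing $REV_D$ for independent instances is \#P-hard, even if $a_i=0$ for all buyers but one.

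\subsection{Upper Bound to DIC Revenue}

As in [10], we start by writing revenue as welfare minus utility. This gives
\begin{equation}\label{basic}
M(\F)\le B+a\,E\sum_{j\in Z(t)}\sum_iq_i^j(t)-\sum_iE\,u_i(t),
\end{equation}
with equality if every non-cheap item goes to a buyer who values it at $b$.

Call $M$ \emph{tight} if, for every $i$ and $t_{-i}$ (which we suppress from the notation),
\[
u_i(S)=0\ \text{ when }S\cap C=\emptyset,\qquad
u_i(S\cup\{j\})-u_i(S)=d\,q_i^j(S)\ \text{ when }j\in C\setminus S .
\]

\hd{Proposition 1.} Every IR-DIC mechanism satisfies
\[
E\,u_i(t)\ \ge\ d\,E\sum_{j\in Z(t)}g_i^j(Z(t),s_i)\,q_i^j(t)\qquad\text{for all }i.
\]
Equality holds for all $i$ if and only if the mechanism is tight.

\pf Condition on $t_{-i}$ and on $O=t_i\setminus C$. The probability that $t_i\cap C=T$ is then proportional to $\rho(T)=\prod_{j\in T}\rho_i^j$. Write $v(T)=u_i(O\cup T)$ for $T\subseteq C$.

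Build $T$ from $\emptyset$ by adding its elements in uniformly random order. Let $R\subset T$ and $j\in T\setminus R$, with $|R|=s$ and $|T|=s+r$. The step from $R$ to $R\cup\{j\}$ occurs with probability
\[
\frac{s!\,(r-1)!}{(s+r)!}=\int_0^1x^s(1-x)^{r-1}dx ,
\]
the weight familiar from the Shapley value. Telescope $v(T)-v(\emptyset)$ along this chain, take expectations, multiply by $\rho(T)$ and sum over $T$. For fixed $R$ and $j$, the sum of these weights over $T\supseteq R\cup\{j\}$ is the expansion of $\rho(R)g_i^j(C\setminus R,|R|)$. Therefore
\[
\sum_{T\subseteq C}\rho(T)v(T)=v(\emptyset)\sum_{T\subseteq C}\rho(T)
+\sum_{R\subseteq C}\rho(R)\sum_{j\in C\setminus R}g_i^j(C\setminus R,|R|)\big(v(R\cup\{j\})-v(R)\big).
\]
At type $O\cup R$ we have $Z(t)=C\setminus R$ and $s_i=|R|$. By IR, $v(\emptyset)\ge0$. By \eqref{ic}, each difference is at least $d\,q_i^j(O\cup R)$. All coefficients are positive, so averaging over $t_{-i}$ and $O$ proves both assertions. \qed

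\medskip
Substituting Proposition 1 into \eqref{basic} and using $\sum_iq_i^j\le1$, we get
\begin{equation}\label{vw}
M(\F)\le B+E\sum_{j\in Z(t)}\sum_i\big(a-d\,g_i^j(Z(t),s_i)\big)q_i^j(t)\le r_D .
\end{equation}
Theorem 1 follows.

\subsection{Realizing DIC Revenue}

\hd{Statement 1.} For every admissible rule $W$, the mechanism $M_W$ is feasible, IR, DIC and tight.

\medskip
This is proved in Appendix A. The mechanism $M_W$ gives each non-cheap item to a buyer who values it at $b$, and gives the cheap items to the selected buyer only. So the first inequality in \eqref{vw} is an equality, and we obtain the following.

\hd{Statement 2.} For every admissible rule $W$,
\begin{equation}\label{rev}
M_W(\F)=B+E\sum_i\mathbf 1\{i\text{ is selected at }t\}\sum_{j\in Z(t)}\big(a-d\,g_i^j(Z(t),s_i)\big).
\end{equation}

For the greedy rule the right side is $r_D$. To prove Theorem 2 it remains to check admissibility. We need a comparison between buyers.

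\hd{Lemma 1.} Let $m\ge1$ and $m+s\le k$.
\begin{itemize}
\item[(i)] If $\rho_i\le e^{1/k}\rho_\ell$ and $s\ge1$, then $g_i(m,s)<g_\ell(m,s-1)$.
\item[(ii)] If $\rho_i\ge k\rho_\ell$, then $g_i(m,s)\ge g_\ell(m,0)$.
\end{itemize}
\pf Compare the $r$-th terms in \eqref{g}, noting that $s+r\le k$. In (i) their ratio is
\[
(\rho_i/\rho_\ell)^r\frac{s}{s+r}\le e^{r/k}\Big(1-\frac rk\Big)<1 .
\]
In (ii) it is $(\rho_i/\rho_\ell)^r/\binom{s+r}{r}\ge1$, because $\binom{s+r}{r}\le k^r$. \qed

\medskip\noindent\emph{Proof of Theorem 2.} The greedy rule always has property (U). If two buyers $i,\ell$ violated it, we would have
\[
g_i(1,s_i-1)\le g_\ell(1,s_\ell)<g_\ell(1,s_\ell-1)\le g_i(1,s_i)<g_i(1,s_i-1).
\]
This proves the first assertion.

For monotonicity, let $i$ be selected at $t=(S,t_{-i})$. Let $t'=(T,t_{-i})$ with $\delta(S,T)\ge0$ and $C\not\subseteq T$, and use primes for quantities at $t'$. Put $h=|T\cap C|-|S\cap C|$, so that $h\ge|S\setminus(T\cup C)|\ge0$. Only an item of $S\setminus(T\cup C)$ can become newly exclusive to another buyer. Hence
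\begin{equation}\label{move}
m'=m-h\ge1,\qquad s_i'=s_i+h,\qquad s_\ell'\le s_\ell+h\quad(\ell\ne i).
\end{equation}
By Fact 1, $a>d\,g_i(m',s_i')$. We must show that $i$ still ranks ahead of every $\ell\ne i$.

\hd{Case 1.} Every buyer has $\rho_\ell\le e^{1/k}\rho_1$ or $\rho_\ell\ge k\rho_1$.

By Lemma 1(ii), a buyer of the second kind never ranks ahead of buyer 1. By Lemma 1(i) and Fact 1, buyers of the first kind are ranked by decreasing exclusive count, and then by index. By \eqref{move}, no difference $s_i-s_\ell$ decreases. So $i$ remains first.

\hd{Case 2.} $k\le3$.

If $h=0$, the claim follows from \eqref{move} and Fact 1. Let $h\ge1$, so that $m\ge2$. Since $m'+s_i'+s_\ell'\le3$, we have $s_\ell'\le1\le s_i'$. If $i<\ell$, then $\rho_i\le\rho_\ell$, and $i$ ranks ahead at $t'$.

If $i>\ell$, then $g_i(m,s_i)<g_\ell(m,s_\ell)$ although $\rho_i\ge\rho_\ell$, so $s_i>s_\ell$. This forces $(m,s_i,s_\ell)=(2,1,0)$ and $(m',s_i',s_\ell')=(1,2,0)$. The inequality at $t$ reads
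\[
\rho_i+\rho_i^2/3<2\rho_\ell+\rho_\ell^2 .
\]
It implies $\rho_i<3\rho_\ell$, which is $g_i(1,2)<g_\ell(1,0)$. \qed

\medskip\noindent\emph{Proof of Corollary 2.} Take the first buyer $i$ with the largest exclusive count. He minimizes $g_i^j(Z,s_i)$ for every cheap $j$. Select him if $a>d\,g_i^j(Z,s_i)$; by hypothesis this condition does not depend on $j$.

If the condition holds for $(|Z|,s)=(m,s)$, it holds for $(m-h,s+h)$ with $0\le h<m$, since shrinking $Z$ and increasing $s$ can only decrease $g_i^j$. Thus \eqref{move} shows that the rule is monotone. It has property (U) because $s_i-1\ge s_\ell$ and $s_\ell-1\ge s_i$ are incompatible. Its revenue \eqref{rev} equals \eqref{rd}, and Theorem 1 finishes the proof. \qed

\subsection{When the DIC Bound Is Not Attained}

We prove Theorem 3. Suppose that an IR-DIC mechanism has revenue $r_D$ on a tie-free instance. Equality in \eqref{vw} means that it is tight and that it allocates the cheap items exactly as the greedy rule prescribes.

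Fix $i$ and $t_{-i}$. Suppose that $i$ is selected at $S$, that $\delta(S,T)\ge0$, and that $j\in C\setminus T$. Put $T^+=T\cup\{j\}$. Reporting $S$ secures all of $C\setminus S$, so \eqref{ic} and IR give
\[
u_i(T^+)\ge d\,\delta(S,T^+)\ge d .
\]
Take a chain from $T\setminus C$ through $T$ to $T^+$ that adds one item of $C$ at a time. By tightness, $u_i$ starts at $0$. It rises by $d$ at each step leaving a type where $i$ is selected, and is unchanged at the other steps. Hence $i$ is selected at some $R\subseteq T$ on the chain. Now \eqref{ic} gives $u_i(T^+)-u_i(R)\ge d\,|T^+\setminus R|$, so every step after $R$ is a rise. In particular $i$ is selected at $T$. The greedy rule is therefore monotone.

For the second assertion take $k\ge4$, $a=2$, $b=3$, $\rho_1=1$, $\rho_2=\frac53$, and $\rho_\ell>k$ for $\ell\ge3$. Let $t_1=\{4,\dots,k\}$ and $t_\ell=\emptyset$ for $\ell\ge3$. For buyer 2 we have $C=\{1,2,3\}$. Let
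\[
S=[k]\setminus\{2,3\},\qquad T=[k]\setminus\{3,4\},
\]
so that $\delta(S,T)=0$. Buyer 2 is selected at $S$, since $g_2(2,1)=\frac{35}{27}<\frac32=g_1(2,0)<a/d$. He is not selected at $T$, since $g_2(1,2)=\frac59>\frac12=g_1(1,1)$. These strict inequalities survive small perturbations of the parameters. Ties are given by finitely many nontrivial polynomial equations, so some such perturbation is tie-free. \qed

\subsection{Hardness for Different Supports}

We prove Theorem 4 by a Turing reduction from the \#P-hard problem of counting subset sums. Its input is a list of positive integers $z_0,z_1,\dots,z_k$ with $k\ge2$. Its output is the number $N$ of sets $I\subseteq[k]$ with $\sum_{r\in I}z_r=z_0$.

We begin with a standard digit encoding, of the kind also used in [5]. Let $K=1+z_0+k\sum_{r=1}^kz_r$. List the $2k$ numbers $K(k+1)^r$ and $K(k+1)^r+z_r$, $r\in[k]$, as $v_1<\dots<v_{2k}$. Put
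\[
v_0=0,\qquad \tau_0=z_0+K\sum_{r=1}^k(k+1)^r .
\]
Adding $k$ of these numbers produces no carries. So a sequence of $k$ of them has sum $\tau_0$ exactly when it uses each $r$ once and its terms $z_r$ sum to $z_0$. There are $k!\,N$ such sequences.

The auction has buyers $0,1,\dots,2k$. Buyer $\ell\ge1$ has values $\{0,v_\ell\}$, and is high with probability $1/(\ell+1)$. Let $\beta_j$ be the largest value for item $j$ among these buyers. Since
\[
\Pr\{\beta_j\le v_\ell\}=\prod_{l=\ell+1}^{2k}\frac{l}{l+1}=\frac{\ell+1}{2k+1},
\]
the $\beta_j$ are IID and uniform on $\{v_0,\dots,v_{2k}\}$. Choose $\tau\in\{\tau_0-1,\tau_0,\tau_0+1\}$. Buyer 0 has $p_0=\frac12$ and values $a$ and $b=a+d$, where
\[
a=\tau_0+1+v_{2k},\qquad d=ka-\tau\ge(k-1)a .
\]

\hd{Lemma 2.} For this instance,
\[
REV_D=\frac k2\,(b+E\beta_1)+2^{-k}E\Big[\tau-\sum_j\beta_j\Big]_+ .
\]
\pf Take an IR-DIC mechanism and fix the types of buyers $1,\dots,2k$. Write $q^j(S)$ and $u(S)$ for the allocation and utility of buyer 0. Put $\alpha_j=(a-\beta_j)/d>0$ and $\sigma=\sum_j\alpha_j$. Any $k-1$ of the $\alpha_j$ sum to at most 1.

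By IR, the other buyers together pay at most $\sum_j\beta_j(1-q^j(S))$. Using $q^j(S)\le1$ for $j\in S$, the conditional expected revenue is at most
\begin{equation}\label{Y}
\sum_j\frac{b+\beta_j}{2}+2^{-k}Y,\qquad\text{where}\quad
Y=\sum_S\Big(\sum_{j\notin S}\alpha_j\,d\,q^j(S)-u(S)\Big).
\end{equation}
For $j\notin S$, IR and \eqref{ic} give $d\,q^j(S)\le u(S\cup\{j\})$. When $|S|=k-1$, we combine this with $q^j(S)\le1$ to get $d\,q^j(S)\le\lambda u([k])+(1-\lambda)d$, where $\lambda=\min\{1,1/\sigma\}$. Therefore
\[
Y\le(1-\lambda)\sigma d+(\lambda\sigma-1)u([k])+\sum_{T\ne[k]}\Big(\sum_{j\in T}\alpha_j-1\Big)u(T)
\le d[\sigma-1]_+=\Big[\tau-\sum_j\beta_j\Big]_+ .
\]

To attain this bound, let buyer 0 buy any items at $b$ each. If $\sum_j\beta_j<\tau$, also offer him all $k$ items for $kb-d$. It is optimal for him to take this bundle when it is offered and $|S|\ge k-1$, and to buy $S$ otherwise. Sell each remaining item with $\beta_j>0$ to its highest bidder among the others, at price $\beta_j$.

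The menu of buyer 0 depends only on the other reports. Any other buyer gets utility zero from the truth and at most zero from any report. So the mechanism is IR-DIC. It attains \eqref{Y} with $Y=d[\sigma-1]_+$. \qed

\medskip
The first term in Lemma 2 is explicit. Hence the three values of $REV_D$ determine the second difference of $E[\tau-\sum_j\beta_j]_+$ at $\tau=\tau_0$. As the $\beta_j$ are integers, this difference equals
\[
\Pr\Big\{\sum_j\beta_j=\tau_0\Big\}=\frac{k!\,N}{(2k+1)^k}.
\]
All numbers involved have polynomial bit length, so Theorem 4 follows.

\section{BIC Maximum Revenue}

Throughout this section the instance is exchangeable.

\hd{Theorem 5.} Every BIR-BIC mechanism has $M(\F)\le r_B$.

\hd{Theorem 6.} $M_B$ is IR and BIC, and $M_B(\F)=r_B$.

\medskip
The variables $\phi_i^1(t_i)$ are independent, and each takes at most $k+1$ values. Multiplying their distribution functions gives the distribution of their maximum, and hence $r_B$, in polynomial time. So these two theorems prove part (a) of the Main Theorem.

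We use the following form of Myerson's ironing inequality. We drop the index $i$ while considering a single buyer.

\hd{Fact 2.} The sequence $c(r)$ is positive and nonincreasing. Every nondecreasing sequence $y(0),\dots,y(k-1)$ satisfies
\[
\sum_rG(r)y(r)\ge\sum_rw(r)c(r)y(r).
\]
Equality holds if $y(r)=y(r-1)$ whenever $c(r)=c(r-1)$.

\pf Each $c(r)$ is the slope of a chord between two of the points in Definition 2, so it is positive. Concavity gives monotonicity. Let $D(r)=\sum_{l<r}(w(l)c(l)-G(l))$, the height of the majorant above point $r$. It is nonnegative, and it vanishes at $0$, at $k$, and wherever the slope changes. By summation by parts, the difference between the two sides is $\sum_{r=1}^{k-1}D(r)(y(r)-y(r-1))$. \qed

\subsection{Upper Bound to BIC Revenue}

Take a BIR-BIC mechanism and fix a buyer. Let $U(r)$ be the average of $\bar u(S)$ over the sets with $|S|=r$. For $r<k$, let $x(r)$ be the average of $\bar q^j(S)$ over $|S|=r$ and $j\notin S$. Unlike a single-item allocation rule, $x$ need not be monotone. We therefore work with its running maximum $y(r)=\max_{l\le r}x(l)$.

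\hd{Lemma 3.} $U(r)\ge d\sum_{l<r}y(l)$ for $0\le r\le k$.

\pf For $r'<r$, average the BIC condition over all pairs $S\subset T$ with $|S|=r'$ and $|T|=r$. This gives
\[
U(r)\ge U(r')+d\,(r-r')\,x(r').
\]
We use induction on $r$. The case $r=0$ is BIR. For $r\ge1$, choose $r'<r$ with $x(r')=y(r-1)$. Then $y(l)=x(r')$ for $r'\le l<r$, so the claim for $r'$ gives the claim for $r$. \qed

\hd{Proposition 2.} $E\,\bar u(t_i)\ge d\sum_rw(r)c(r)x(r)$. If equality holds, then $U(r+1)=U(r)+d\,x(r)$ for all $r<k$.

\pf By Lemma 3, Fact 2 and $y\ge x$,
\begin{equation}\label{chain}
\sum_rf(r)U(r)\ge d\sum_rG(r)y(r)\ge d\sum_rw(r)c(r)y(r)\ge d\sum_rw(r)c(r)x(r).
\end{equation}
Since $f$, $w$ and $c$ are positive, equality forces $y=x$ and equality in Lemma 3 for every $r$. \qed

\medskip
The right side of Proposition 2 equals $d_i\,E\sum_{j\notin t_i}c_i(|t_i|)\,q_i^j(t)$. Subtracting it from the expected value of buyer $i$'s items and summing over $i$, we obtain
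\begin{equation}\label{bvw}
M(\F)\le E\sum_j\sum_i\phi_i^j(t_i)\,q_i^j(t)\le\sum_jE\Big[\max_i\phi_i^j(t_i)\Big]_+=r_B .
\end{equation}
Theorem 5 follows.

\subsection{Realizing BIC Revenue}

\hd{Statement 3.} $M_B$ is IR and BIC, and $\bar u_i(S)=U_i(|S|)$.

\hd{Statement 4.} $M_B(\F)=r_B$.

\medskip
Under $M_B$, the virtual values of buyer $i$'s opponents for item $j$ are independent of $t_i$, and their joint distribution does not depend on $j$. Hence there is one nondecreasing function $\psi_i$ with
\begin{equation}\label{psi}
\bar q_i^j(S)=\psi_i\big(\phi_i^j(S)\big)\qquad\text{for all }j,S.
\end{equation}
Appendix B derives Statement 3 from \eqref{psi}.

For Statement 4, note that $x_i(r)=\psi_i(a_i-d_ic_i(r))$ is nondecreasing, and is constant wherever $c_i$ is. So $y=x$, Lemma 3 is an equality by the definition of $U_i$, and Fact 2 is an equality. Thus all of \eqref{chain} holds with equality, and so does the first inequality of \eqref{bvw}. The second is an equality by the allocation rule. This proves Theorem 6.

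\section{Comparing the Three Revenues}

We prove Corollary 1. Note that $\Lambda=k\,g_1(k,0)>k\rho_1$, and put $P=\prod_ip_i$. Part (a) of the Main Theorem for one item gives
\[
SREV=B+kP\,[a-d\rho_1]_+ .
\]
The corollary follows from the next two lemmas.

\hd{Lemma 4.} $REV_D=SREV$ if and only if $A\le\rho_1$, or $\Lambda\le A$ and $k\rho_1\le\rho_2$.

\pf Let $W_1$ be the admissible rule that always selects buyer 1. Under $M_{W_1}$ his utility is $d\,s_1$, and all other utilities are zero. Since $E\,m=kP$ and $E\,s_1=kP\rho_1$, its revenue is $B+kP(a-d\rho_1)$. This equals $SREV$ when $A\ge k\rho_1$.

If $A\le\rho_1$, then always $g_i(m,s_i)\ge\rho_1/k\ge a/d$, so $r_D=B$. If $\Lambda\le A$ and $k\rho_1\le\rho_2$, then buyer 1 always minimizes $g_i(m,s_i)$ by Lemma 1(ii), and $g_1(m,s_1)\le\Lambda/k\le a/d$. So $r_D=M_{W_1}(\F)$ by \eqref{rev}. In both cases Theorem 1 gives $REV_D=SREV$.

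Otherwise one of the following cases applies, and we choose a rule accordingly.
\begin{itemize}
\item[(i)] $\rho_1<A\le k\rho_1$. Select buyer 1 when $(m,s_1)=(1,k-1)$, and nobody otherwise.
\item[(ii)] $k\rho_1<A<\Lambda$. Follow $W_1$, but select nobody when $m=k$.
\item[(iii)] $\Lambda\le A$ and $\rho_2<k\rho_1$. Follow $W_1$, but select buyer 2 when $(m,s_2)=(1,k-1)$.
\end{itemize}
These rules are monotone. For buyer 1 in (i) and buyer 2 in (iii), selection means $C=[k]$ and $|S|=k-1$. Then $\delta(S,T)\ge0$ and $C\not\subseteq T$ force $|T|=k-1$. In (ii) and (iii), buyer 1 is passed over only with type $\emptyset$, and $\delta(S,\emptyset)=-|S|<0$ for $S\ne\emptyset$.

Property (U) needs checking only in (iii). There buyer 2 can become selected only if $s_2=k$, and then buyer 1 has no value to lower.

Now apply \eqref{rev}. At the exceptional profiles, rule (i) gains $a-d\rho_1/k>0$ over selecting nobody, which has revenue $B=SREV$. Rules (ii) and (iii) gain $d(\Lambda-A)>0$ and $d(\rho_1-\rho_2/k)>0$, respectively, over $W_1$. Hence $REV_D>SREV$. \qed

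\hd{Lemma 5.} If $A\le\rho_1$ or $\Lambda\le\min\{A,\rho_2\}$, then $REV_B=SREV$. Otherwise $REV_B>REV_D$.

\pf By Fact 1, the virtual value of buyer $i$ for an item he values at $a$ ranges from $a-d\,g_i(k,0)$ up to $a-d\rho_i/k$. If $A\le\rho_1$, none of these is positive, and $r_B=B$. If $\Lambda\le\min\{A,\rho_2\}$, then on a cheap item the virtual value of buyer 1 is always nonnegative and maximal. Its conditional mean is
\[
a-d\,\frac{\sum_rG_1(r)}{\sum_rw_1(r)}=a-d\rho_1 .
\]
In both cases $r_B=SREV$.

Conversely, let $A>\rho_1$ and suppose that an IR-DIC mechanism has revenue $r_B$. By \eqref{bvw} it maximizes $\sum_i\phi_i^jq_i^j$ for every item and profile. By Proposition 2, $U(r+1)=U(r)+d\,x(r)$ for every buyer and every $r$. This equation is an average, with positive weights, of DIC inequalities. So each of them is an equality:
\begin{equation}\label{all}
u_i(S\cup\{j\},t_{-i})-u_i(S,t_{-i})=d\,q_i^j(S,t_{-i})\qquad\text{for all }i,\ t_{-i},\ S\text{ and }j\notin S .
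\end{equation}

Let $T=\{2,\dots,k\}$. When all buyers have type $T$, the largest virtual value for item 1 is $a-d\rho_1/k>0$. So some buyer $i$ with $\rho_i=\rho_1$ receives item 1 with positive probability. Keep his opponents at type $T$. He then never receives an item $j\ne1$ that he values at $a$. By \eqref{all}, $u_i(S)$ depends only on whether $1\in S$, and therefore $q_i^1(\emptyset)=q_i^1(T)>0$. His virtual value at $\emptyset$ must then satisfy
\[
a-d\Lambda/k\ \ge\ \max\{0,\ a-d\rho_2/k\},
\]
which is $\Lambda\le\min\{A,\rho_2\}$. \qed

\section*{Appendix}

\hd{A. Proof of Statement 1}

\medskip\noindent\emph{Feasibility.} We show that at most one buyer is served. Suppose that $u_i(T,t_{-i})>0$, so that $\delta(S,T)\ge1$ for some $S$ at which $i$ is selected. If the profile has a cheap item, monotonicity makes $i$ the selected buyer. If it has none, then $C\subseteq T$, and $C\ne\emptyset$ because $(S,t_{-i})$ has a cheap item. For $j\in C$ we have $\delta(S,T\setminus\{j\})\ge0$, so $i$ becomes selected by lowering item $j$. By (U), at most one buyer can do this.

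\medskip\noindent\emph{IR and DIC.} IR is immediate from \eqref{u}. Fix $i$ and $t_{-i}$. If $i$ is not served at $S$, then $u_i(S)=0$ and he receives only items of $S$. The right side of \eqref{ic} is then at most $0$.

If he is served at $S$, he receives exactly $S\cup C$, and the right side of \eqref{ic} equals $u_i(S)+d\,\delta(S,T)$. There is a type $S_0$ at which he is selected with $u_i(S)=d\,\delta(S_0,S)$; when $u_i(S)=0$, take $S_0=S$. Since $S_0\setminus T\subseteq(S_0\setminus S)\cup(S\setminus T)$, we have
\[
\delta(S_0,S)+\delta(S,T)\le\delta(S_0,T).
\]
Hence $u_i(S)+d\,\delta(S,T)\le d\,\delta(S_0,T)\le u_i(T)$.

\medskip\noindent\emph{Tightness.} If $S\cap C=\emptyset$, then $\delta(S_0,S)\le0$ for all $S_0$, so $u_i(S)=0$. Now let $j\in C\setminus S$. Then $\delta(S_0,S\cup\{j\})=\delta(S_0,S)+1$ for all $S_0$.

If $i$ is selected at $S$, the largest $\delta(S_0,S)$ over the types $S_0$ at which he is selected is nonnegative. So adding $j$ raises $u_i$ by $d$, and $q_i^j(S)=1$. If he is not selected at $S$, monotonicity gives $\delta(S_0,S)\le-1$ for all such $S_0$. Then $u_i(S)=u_i(S\cup\{j\})=0$ and $q_i^j(S)=0$. \qed

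\hd{B. Proof of Statement 3}

\medskip
Fix a buyer and drop the index. Extend the sequence $x$ of Section 3.3 by $x(k)=\psi(b)$. By \eqref{psi}, this is the probability of receiving an item reported high. By Fact 2, $x(0)\le\dots\le x(k)$.

For $|S|=r$ we have $0\le U(r)\le d\,r\,x(k)\le V(S)$. So the fraction of the reported value that the buyer pays lies in $[0,1]$, which proves IR. The payment rule gives $\bar u(S)=U(r)$.

If type $T$ reports $S$, his expected utility is
\[
U(r)+d\,|T\setminus S|\,x(r)-d\,|S\setminus T|\,x(k)\ \le\ U(r)+d\,(|T|-r)\,x(r)\ \le\ U(|T|).
\]
The last inequality holds because the increments $U(l+1)-U(l)=d\,x(l)$ are at most $d\,x(r)$ for $l<r$, and at least $d\,x(r)$ for $l\ge r$. This proves BIC. \qed

\end{document}
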